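# A short proof of the Axenovich–Hutchinson–Lastrina precoloring extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axenovich, Hutchinson and Lastrina proved that a precoloring of a vertex set $P$ in a plane graph extends to a 5-list-coloring if no 3- or 4-cycle separates $P$ and some reduced graph has a $(P,45)$-Steiner tree. We give a short proof that uses no result other than Thomassen's theorem. The idea is to reroute twelve edges of each branch by always turning as far left as possible. The proof also removes the hypothesis on 4-cycles and lowers 45 to 15.

## 1. Introduction

Graphs are finite and simple, and colorings are proper. We write $d(x,y)$ for distance, and a *geodesic* is a shortest path. The *sides* of a cycle in a plane graph are the two open regions it bounds. A precoloring of $P\subseteq V(G)$ *extends* if, whenever the vertices $v\notin P$ are given lists $L(v)$ of five colors, it can be completed to a coloring of $G$ from these lists.

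We recall two definitions from [1]. Let $T\subseteq G$ be a tree containing $P$. A vertex of $T$ is *special* if it is in $P$ or its degree in $T$ is not 2. The special vertices cut $T$ into paths, called *branches*. A *center* of a branch is one of its one or two middle vertices. The tree is **$(P,k)$-Steiner** if:

- **(S1)** every branch has length at least $2k$;
- **(S2)** every branch is a geodesic of $G$;
- **(S3)** every center of a branch is at distance at least $k$ from every other branch;
- **(S4)** two vertices of $T$ that are adjacent, or have a common neighbor outside $T$, lie on a common branch.

A **reduction** deletes from the current graph a vertex set $X$, disjoint from $P$, of one of three kinds:

- **(R1)** $X$ is the set of vertices on one side of a cycle of length 3 or 4;
- **(R2)** $X$ induces $K_4-e$, and its vertices have degree at most 5;
- **(R3)** $X$ induces a wheel with rim $x_1\dots x_6$, its vertices have degree at most 6, and $x_2,x_3,x_5,x_6$ have degree at most 5.

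In [1], (R1) is applied only to separating cycles that do not separate $P$, and a *reduced graph* is obtained by performing reductions until none applies. The main theorem of that paper is the following.

**Theorem A** ([1, Theorem 1]). *Let $G$ be a plane graph in which no 3- or 4-cycle separates two vertices of $P$. If some reduced graph of $G$ has a $(P,45)$-Steiner tree, then every precoloring of $P$ extends.*

### Previous work

Theorem A was a step toward Albertson's question [2] of whether precolorings of sufficiently distant vertices always extend. Dvořák, Lidický, Mohar and Postle [4] answered that question positively, with distance 20780. Postle and Thomas [5, 6] gave another proof and broad generalizations. These arguments are long, and their distance theorems do not contain Theorem A, whose precolored vertices may be at distance 3.

The only proof of Theorem A that I know of is the original one. Its key step [1, Lemma 5] takes a geodesic that *maximizes* the number of vertices having three neighbors on it. It then classifies the blocks formed by the path and these vertices. Blocks with 2, 3, 4, 5 and at least 6 path vertices are treated separately, with subcases and repeated reroutings. The last cases are excluded by finding the configurations (R2) and (R3). The proof also uses a theorem of Böhme, Mohar and Stiebitz [3].

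### What is new

We give a shorter proof of a stronger statement.

**Theorem 1.** *Let $G$ be a plane graph in which no triangle has vertices of $P$ on both sides. If $G$, or some graph obtained from $G$ by reductions, has a $(P,15)$-Steiner tree, then every precoloring of $P$ extends.*

This contains Theorem A, since a $(P,45)$-Steiner tree is $(P,15)$-Steiner.

The simplification comes from using a *leftmost* geodesic. Along the rerouted part, all vertices with three neighbors on the path lie to its right, and only two short cases remain. The configurations (R2) and (R3) play no role in the argument. They appear only because Theorem A is stated in terms of them. A simple device for vertices of degree four removes the hypothesis on 4-cycles. In Section 5 we remove the same hypothesis from the two-vertex theorem of [1].

Several ideas are inherited. Coloring a connected set and applying Thomassen's theorem to the rest goes back to Thomassen [8] and is the framework of [1]. From [1] we also take the greedy coloring of a geodesic, the use of two unconstrained edges, the addition of a neighboring vertex to the path, and the undoing of reductions. Everything we need from these ideas is proved below. Leftmost paths are a standard tool in planar graph algorithms.

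## 2. Thomassen's theorem

**Theorem T** (Thomassen [7]). *Let $F$ be a face of a plane graph. Suppose that the vertices on the boundary of $F$ have lists of size at least 3, and all other vertices have lists of size at least 5. Then the graph can be colored from these lists. This remains true if the two ends of one edge on the boundary of $F$ are instead precolored with distinct colors.*

Suppose a vertex set $H$ is colored, meaning that $G[H]$ is properly colored. A vertex $y\notin H$ *loses* the colors of $L(y)$ that occur on its neighbors in $H$. The coloring is **nice** if every vertex outside $H$ loses at most two colors. We use two standard consequences of Theorem T. In both, all uncolored vertices have 5-lists.

**(T1)** *If $G[H]$ is connected, a nice coloring of $H$ extends to $G$.*

Indeed, $H$ lies in one face of $G-H$, and all neighbors of $H$ are on the boundary of that face. Remove the lost colors from their lists and apply Theorem T.

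**(T2)** *If $X$ is the set of vertices on one side of a cycle $C$ of length at most 4, every coloring of $G-X$ extends to $G$.*

Consider the graph formed by $C$, $X$ and the edges incident with $X$. Keep one edge of $C$, delete the other one or two vertices of $C$, and remove their colors from the lists of their neighbors in $X$. These neighbors and the kept edge lie on one face, so Theorem T applies.

## 3. A geodesic with both ends precolored

Throughout this section, $G$ is a plane graph with lists such that:

- **(A)** every triangle bounds a face;
- **(B)** every list has size 5, and the list of each vertex of degree four is disjoint from all other lists.

### Twins

Let $R=v_rv_{r+1}\dots v_s$ be a geodesic. It is an induced path, and the neighbors on $R$ of any vertex $w\notin R$ lie among three consecutive vertices. If $w$ is adjacent to all of $v_{j-1},v_j,v_{j+1}$, call it a **twin** of $v_j$ on $R$.

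A neighbor $w\notin R$ of an inner vertex $v_j$ is on the *left* if it comes after $v_{j-1}$ and before $v_{j+1}$ in the clockwise order around $v_j$. Otherwise it is on the *right*. If $w$ is a twin of $v_j$, then $v_{j-1}v_jw$ and $v_jv_{j+1}w$ bound faces by (A). Hence:

$$\text{a twin of } v_j \text{ is the only neighbor of } v_j \text{ on its side of } R. \tag{1}$$

So $v_j$ has at most two twins. If it has two, then it has degree four, and by (B) coloring $v_j$ from its list costs its neighbors nothing.

Call $v_j$ **bent** if it has exactly one twin, and denote that twin by $w_j$. *When $R$ is colored, only the vertices $w_j$ can lose three colors.*

### Greedy coloring

Start with any color on $v_r$, and suppose that $v_r,\dots,v_j$ have been colored. If $v_j$ is bent, reserve three colors of $L(w_j)$ that are not used on $v_{j-1}$ or $v_j$. Give $v_{j+1}$ a color from its list that differs from the color of $v_j$ and from the colors just reserved, if any. At most four colors are forbidden, so this is possible.

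If we stop after coloring $v_t$, then every $w_j$ with $j<t$ loses at most two colors to $R$, however the rest of $R$ is colored. The same procedure can be run from the other end.

### The key lemma

**Lemma 2.** *Let $S$ be a geodesic whose ends are precolored arbitrarily. Let $a,b$ be inner vertices of $S$ with $d(a,b)=12$, and put*
$$I=\{x : d(a,x)+d(x,b)=12\}.$$
*Then the precoloring can be completed, from the lists, to a nice coloring of a connected set $H$ with*
$$V(S)\setminus I\subseteq H\subseteq V(S)\cup I .$$

**Proof.** Write $S=v_r\dots v_s$ with $a=v_0$ and $b=v_{12}$, so $r<0$ and $s>12$. For $j=1,\dots,11$ in turn, apply this rule:

> Redefine $v_j$ to be the first neighbor of $v_{j-1}$, clockwise from $v_{j-2}$, whose distance from $b$ is $12-j$.

The result $R$ has the same ends and length as $S$, so it is a geodesic. It differs from $S$ only within $I$. From now on, twins and bent vertices refer to $R$ unless stated otherwise.

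Let $w$ be a twin of $v_j$, where $1\le j\le 11$. Then $w\in I$ and $d(w,b)=12-j$. If $w$ were on the left, the face $v_{j-1}v_jw$ would place $w$ immediately before $v_j$ in the clockwise order around $v_{j-1}$, contrary to the rule. Thus *all twins of $v_1,\dots,v_{11}$ are on the right.*

Consequently, *no two consecutive vertices among $v_1,\dots,v_{11}$ are both bent.* Otherwise both twins would be the third vertex of the face to the right of the edge between them, and that vertex would have four neighbors on $R$.

**Case 1: $v_{i-2},v_i,v_{i+2}$ are all bent, for some $3\le i\le 9$.**

```
v(i-3) --- v(i-2) --- v(i-1) ---- v(i) ---- v(i+1) --- v(i+2) --- v(i+3)
      \      |       /      \      |       /      \      |       /
       `-- w(i-2) --'        `--- w(i) ---'        `-- w(i+2) --'
```

Let $H=V(R)\cup\{w_i\}$. Color $R$ greedily from its two ends, as far as $v_{i-1}$ and $v_{i+1}$. Then color $v_i$ and $w_i$, each of which has only three neighbors in $H$.

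Let $y\notin H$. If $y$ is not adjacent to $w_i$, then it loses at most two colors, because the greedy coloring protects every $w_j$ with $j\ne i$.

Suppose that $y$ is adjacent to $w_i$. By (A) it is not adjacent to $v_i$, since the edge $v_iw_i$ already lies in two triangles. So all neighbors of $y$ in $H$ lie on the geodesic $R'$ obtained from $R$ by replacing $v_i$ with $w_i$. We may therefore assume that $y$ is a twin on $R'$ of $v_{i-1}$, $w_i$ or $v_{i+1}$.

Relative to $R'$, the vertex $v_{i-1}$ has the neighbor $v_i$ on its left and the neighbor $w_{i-2}$ on its right. Neither is a twin of $v_{i-1}$, since they are twins of $w_i$ and $v_{i-2}$ respectively. By (1), $v_{i-1}$ has no twin on $R'$. The same argument, using $w_{i+2}$, applies to $v_{i+1}$.

Hence $y$ and $v_i$ are two twins of $w_i$ on $R'$. So $w_i$ has degree four, its color is not in $L(y)$, and $y$ loses at most two colors.

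**Case 2: there is no such $i$.**

Call an edge of $v_1\dots v_{11}$ *straight* if neither of its ends is bent. Each of the paths $v_1\dots v_6$ and $v_6\dots v_{11}$ has a straight edge. Otherwise bent and non-bent vertices would alternate along it, giving Case 1.

Choose straight edges $v_{p-1}v_p$ and $v_qv_{q+1}$ with $p\le q$ and $q-p$ minimum. Then $q-p$ is even, and the bent vertices among $v_{p-1},\dots,v_{q+1}$ are exactly $v_{p+1},v_{p+3},\dots,v_{q-1}$. There are none if $p=q$. Let $H=V(R)$, and color $R$ greedily from its two ends, as far as $v_{p-1}$ and $v_{q+1}$.

For each bent $v_j$ with $p<j<q$, there is a bijection $\pi_j:L(v_{j-1})\to L(v_{j+1})$ such that

$$|\{\alpha,\pi_j(\alpha)\}\cap L(w_j)|\le 1\quad\text{for all }\alpha\in L(v_{j-1}). \tag{2}$$

To obtain it, take a bijection $L(w_j)\to L(v_{j+1})$ that fixes the colors common to these two lists. Restrict it to $L(w_j)\cap L(v_{j-1})$, and extend the restriction to a bijection $L(v_{j-1})\to L(v_{j+1})$. If $\alpha$ and $\pi_j(\alpha)$ both lie in $L(w_j)$, then they are equal, which proves (2).

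Start from each of the five colors of $L(v_p)$ and apply these bijections in succession. This gives five colorings of $v_p,v_{p+2},\dots,v_q$, no two of which agree at any vertex. At most one conflicts with the color of $v_{p-1}$, and at most one with the color of $v_{q+1}$. Choose one of the others.

Finally color $v_{p+1},v_{p+3},\dots,v_{q-1}$, each of which has only two neighbors in $H$. By (2), each of their twins loses at most two colors. The greedy coloring protects all the other $w_j$. ∎

## 4. Proof of Theorem 1

If $|P|\le1$, Theorem T or (T1) applies, so assume $|P|\ge2$.

### Step 1: Undoing reductions

We check that if $X$ is deleted by a reduction, then any coloring of the remaining graph extends to $X$. For (R1), this is (T2).

For (R2), let $y,y'$ be the two nonadjacent vertices of $X$, and let $z,z'$ be the other two. At least two colors are available at each of $y,y'$, and at least three at each of $z,z'$. Reserve two available colors for $y$, and color $z$ avoiding them. Then color $y',z',y$ in this order.

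For (R3), five colors are available at the hub, at least two at each of $x_1,x_4$, and at least three at the other rim vertices. Reserve two available colors for each of $x_1,x_4$, and color the hub avoiding them. The rim is now an even cycle with 2-lists, so it can be colored. (If the lists are all equal, alternate. Otherwise, give some vertex a color missing from a neighbor's list, and go around the cycle so as to end at that neighbor.)

The hypothesis on triangles passes to subgraphs. We may therefore assume that $G$ itself has a $(P,15)$-Steiner tree $T$.

### Step 2: Arranging (A) and (B)

By (S2) and (S4), $T$ is an induced subgraph. While $T$ has a leaf outside $P$, remove from $T$ the branch ending there, keeping its other end. We leave the surviving branches as they are and do not merge them. They still satisfy (S1)–(S4), since a removed vertex has at most one neighbor in the remaining tree. Now every vertex of $T$ lies on an induced path with both ends in $P$.

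Suppose that a triangle $C$ bounds no face. Then it has vertices on both sides, and the set $X$ of vertices on one side is disjoint from $P$. A path that visits $X$ and has both ends outside $X$ has an edge of $C$ as a chord. Hence $X$ is disjoint from $T$. Deleting $X$ preserves (S1)–(S4), and by (T2) it suffices to color $G-X$. Repeating this gives (A).

Next give each vertex of degree four, and each vertex of $P$, its own list of five new colors. The vertices of $P$ keep their prescribed colors, and their lists are only placeholders. This gives (B). It suffices to color $G$ with the new lists, because the vertices of degree four outside $P$ can then be recolored, one at a time, from their original lists.

### Step 3: Joining the branches

Color the ends of branches that are not in $P$ arbitrarily from their lists. For each branch $S$, let $a_S$ be a center, and let $b_S$ be a vertex of $S$ at distance 12 from $a_S$. Both are inner vertices of $S$ by (S1). Lemma 2 gives a set $I_S$ and a nicely colored connected set $H_S$.

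For distinct branches $S,S'$, we claim that

$$d(x,x')\ge3\quad\text{whenever } x\in I_S \text{ and } x'\in V(S')\cup I_{S'}. \tag{3}$$

If $x'\in V(S')$, then (S3) gives $15\le d(a_S,x')\le 12+d(x,x')$. If $x'\in I_{S'}$, then (S3) and the triangle inequality through $x$ and $x'$ give
$$30\le d(a_S,b_{S'})+d(a_{S'},b_S)\le 12+12+2\,d(x,x').$$
This proves (3).

By (3), the sets $H_S$ meet only in common ends of branches, where their colors agree. Their union $H$ is connected and contains $P$. It remains to show that the combined coloring of $H$ is proper and nice.

Let $Z$ be either the pair of ends of an edge of $G[H]$, or the set of neighbors in $H$ of a vertex $y\notin H$. It suffices to show that $Z$ lies in a single $H_S$. References to $y$ below apply only in the second situation.

If some $I_S$ contains $y$ or a vertex of $Z$, then all of $Z$ is within distance 2 of $I_S$. So $Z\subseteq H_S$ by (3).

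Otherwise $Z\subseteq V(T)$ and $y\notin V(T)$. By (S4), any two vertices of $Z$ lie on a common branch. If $Z$ contains an inner vertex of a branch, then all of $Z$ lies on that branch. If not, then $|Z|\le2$, since three ends pairwise joined by branches would give a cycle in $T$. Either way $Z$ lies on one branch $S$, and so $Z\subseteq V(S)\setminus I_S\subseteq H_S$.

Thus $H$ is nicely colored, and (T1) completes the proof. ∎

## 5. Two precolored vertices

This section is not needed for Theorem 1. It proves [1, Theorem 2] without its hypothesis on 4-cycles.

**Theorem 3.** *If no triangle of a plane graph has $u$ and $v$ on opposite sides, then every proper precoloring of $\{u,v\}$ extends.*

**Proof.** If $u$ and $v$ are adjacent or lie in different components, use Theorem T. Otherwise take a geodesic $u=v_0,\dots,v_m=v$, where $m\ge2$. Arrange (A) and (B) as in Step 2, with this path in place of $T$. Color $v_0,\dots,v_{m-2}$ greedily, and color $v_{m-1}$ differently from $v_{m-2}$ and $v_m$. By symmetry, assume that $w_{m-2}$, if it exists, is on the right of $v_{m-1}$.

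Delete $v_0,\dots,v_{m-2}$, and delete the edges joining $v_{m-1}$ to its neighbors on the left. For each deleted edge with an uncolored end, remove the color of the other end from the list of that end. Each list loses at most two colors: the vertices $w_j$ with $j<m-2$ are protected by the greedy coloring, and the edge $w_{m-2}v_{m-1}$ was kept.

The deleted edges at $v_{m-1}$ are consecutive in clockwise order and are followed by $v_{m-1}v_m$. So this edge and all vertices with shortened lists lie on one face. Apply Theorem T with $v_{m-1}v_m$ as the precolored edge. ∎
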